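\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Cauchy densities and vertical surface area]{The isoperimetric problem for Cauchy densities and vertical surface area in cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isoperimetric problem in $\R^n$, $n\geq2$, with the Cauchy density $(1+|x|^2)^{-\beta}$, for every $\beta>n/2$ and every volume. For $\beta<n$ the solutions of at most half the total volume are the complements of balls about the origin. For $\beta>n$ this remains true until the ball shrinks to the unit ball. The bounding sphere then moves off center, through the stereographic images of great spheres, and becomes a hyperplane at half volume. For $\beta\leq n-1$ we adapt Howe's comparison method for vertical surface area to a space of finite volume. For $\beta>n-1$ we use a monotone quantity along the generating curve of a minimizer. As a consequence we obtain the best constant in Bobkov's isoperimetric inequality for these measures.
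\end{abstract}

\maketitle

\emph{MSC Classification: 49Q20, 53A10, 60E15. Key words: manifolds with density, isoperimetric, Cauchy measure, Student distribution, heavy tails, vertical surface area.}

\tableofcontents

\section{Introduction}

Our subject is the heavy-tailed counterpart of the Gaussian isoperimetric problem:

\begin{problem*}
Let $n\geq2$ and $\beta>n/2$, and weight both volume and surface area in $\R^n$ by
\[
w(x)=(1+|x|^2)^{-\beta}.
\]
Among sets of a given weighted volume, which have the least weighted perimeter?
\end{problem*}

We write $\Vol$ and $P$ for weighted volume and weighted De Giorgi perimeter, and we identify sets that differ by a null set. A solution of the problem is called isoperimetric. The total volume is finite, so solutions exist by the usual compactness argument. The probability measure $\mu=\Vol/\Vol(\R^n)$ is the generalized Cauchy measure. Up to a dilation it is the multivariate Student distribution with $2\beta-n$ degrees of freedom. A set and its complement have the same perimeter, so it is enough to treat $\mu(E)\leq1/2$.

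For the Gaussian measure, which is the rescaled limit of $\mu$ as $\beta\to\infty$, the solutions are half-spaces \cite{Borell,ST}. The Cauchy measures are the standard examples in the corresponding theory for heavy tails. Bobkov \cite{Bobkov} proved that the perimeter is at least a constant times $\mu(E)^{1+1/(2\beta-n)}$. Further isoperimetric and functional inequalities are due to Bobkov and Ledoux \cite{BL}, Cattiaux \emph{et al.} \cite{CGGR} and Milman \cite{Milman}. Exact results for heavy-tailed measures on the line can be found in \cite{FPR}. To our knowledge, for no $n\geq2$ and no $\beta$ has the problem above been solved. We solve it in all cases.

For $0\leq\chi\leq\pi/2$ let
\[
E_\chi=\{x\in\R^n:(|x|^2-1)\cos\chi>2x_1\sin\chi\}.
\]
Thus $E_0$ is the exterior of the unit ball and $E_{\pi/2}$ is a half-space. In between, $E_\chi$ is the exterior of the ball with center $(\tan\chi)e_1$ and radius $\sec\chi$. The sets $\partial E_\chi$ and their rotations are the stereographic images of the great spheres of $S^n$, and we call them \emph{great spheres}.

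\begin{thm}\label{thm:main}
Let $n\geq2$, $\beta>n/2$ and $0<v\leq1/2$. Up to rotations, and up to taking complements when $v=1/2$, the isoperimetric sets with $\mu(E)=v$ are exactly the following.
\begin{enumerate}
\item If $\beta<n$: the complement of a ball about the origin.
\item If $\beta=n$: the complement of a ball about the origin when $v<1/2$, and all of the sets $E_\chi$ when $v=1/2$.
\item If $\beta>n$: the complement of a ball about the origin when $v\leq\mu(E_0)$, and the unique $E_\chi$ with $\mu(E_\chi)=v$ when $v>\mu(E_0)$. In this case $\mu(E_0)<1/2$.
\end{enumerate}
\end{thm}

The theorem gives the isoperimetric profile explicitly, and with it the best constant in Bobkov's inequality (Corollary \ref{cor:Bobkov} and Example \ref{exa}).

Our starting point is an idea of Howe \cite{Howe}, which we recall in the form we need.

\begin{defn}[cf.\ \cite{Howe}]
In a cylinder $\R\times S^d$ with coordinates $(z,\theta)$ and surface density $e^{f(z)}$, the \emph{vertical surface area} of the boundary of a set $E$ is
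\[
\int_{\partial^*E}|\nu_z|\,e^f\dd\mathcal H^d=\int_{S^d}\ \sum_{z\in\partial E_\theta}e^{f(z)}\dd\theta .
\]
Here $\nu$ is the unit normal, and $E_\theta$ is the slice of $E$ along the line $\R\times\{\theta\}$.
\end{defn}

Howe estimates this quantity one line at a time. When the area of the fibers $\{z\}\times S^d$ is a convex function of the volume they bound, Jensen's inequality shows that they minimize it. To treat a single fiber, he replaces the area function by a convex minorant which touches it there.

\begin{rem}
Howe states the minorant theorem for infinite volume only, and two things stop it from applying to $w$. First, the area of the spheres about the origin tends to zero at both ends of a bounded interval of volumes, so it has no positive convex minorant. Second, cones have finite perimeter and no vertical surface area. We keep both steps of his argument, with one change in each. We measure the lines by horizontal area instead of by volume, so that the horizontal part of the perimeter is not lost (Lemma \ref{lem:rays}). We also allow a concave minorant, provided it is no more concave than that of a round sphere (Theorem \ref{thm:model}). This settles the range $\beta\leq n-1$. For $\beta>n-1$ the flux formula behind Theorem \ref{thm:model} yields a monotone quantity, which classifies the minimizers directly.
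\end{rem}

The nearest exact results concern other radial densities. D\'iaz \emph{et al.} \cite{DHHT} showed that complements of balls about the origin are isoperimetric for $|x|^{p}$, $p<-n$. Howe \cite{Howe} extended this to densities, some of finite volume, for which the area of the sphere of radius $r$ is log-convex in $r$. Chambers \cite{Chambers} treated log-convex densities, and Boyer \emph{et al.} \cite{BBCLT} found off-center spheres for $|x|^p$, $p>0$. Recent work covers two power weights \cite{FLZ} and Alexandrov's theorem for log-convex weights \cite{JS}. None of these applies to $w$, which is not homogeneous and is strictly log-concave on the unit ball.

Several of our tools have precedents. Lemma \ref{lem:rays} is an instance of symmetrization in products with density \cite{MHH}, and a similar rearrangement along rays appears in \cite{ABCMP}. Lemma \ref{lem:flux} is a weighted, rotationally symmetric relative of the integral formulas of Montiel \cite{Montiel}. Condition \eqref{eq:round} is the upper bound $(\phi')^2-\phi\phi''\leq1$ of Guan, Li and Wang \cite{GLW}, and comparison with a symmetric model goes back to Bray (see \cite{BM}). We found the monotone quantity \eqref{eq:W} by pairing the Jacobi field of a rotation with a weighted version of the test function of Wang and Xia \cite{WX}.

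Section \ref{sec:cyl} contains the general results on cylinders with density. Section \ref{sec:cauchy} applies them to the Cauchy density and ends with some examples.

\section{Minimization of surface area in cylinders with density}\label{sec:cyl}

Throughout, $d=n-1$. We give $\R\times S^d$ the product metric, surface density $e^{f(z)}$ and volume density $k(z)e^{f(z)}$. Here $f$ is $C^1$, $k$ is positive and continuous, and both are smooth on finitely many closed intervals covering $\R$. The map $x=e^z\theta$ identifies this space with $\R^n-\{0\}$ with radial densities.

Let $\vartheta\in[0,\pi]$ be the angle between $\theta$ and $e_1$. The spherical symmetrization $E^*$ of $E$ meets each fiber $\{z\}\times S^d$ in a cap about $e_1$ with the same measure as the slice of $E$. We begin by collecting known facts.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item $\Vol(E^*)=\Vol(E)$ and $P(E^*)\leq P(E)$. Suppose that the perimeters are equal, that the densities are continuous and positive on all of $\R^n$, and that $E^*$ is bounded by one round sphere or hyperplane. Then $E$ is a rotation of $E^*$.
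\item Suppose that $E=E^*$ has least perimeter among sets of the same volume which differ from it by a set of small volume. Then, off the axis, $\partial E$ is generated by a properly embedded $C^2$ curve $(z,\vartheta)$ in $\R\times(0,\pi)$. Write its outward unit normal as $c\,\partial_z+s\,\partial_\vartheta$. Then $s\geq0$, and with a suitable arclength parameter
\begin{equation}\label{eq:ode}
\begin{gathered}
\dot z=-s,\qquad\dot\vartheta=c,\qquad\dot c=-\kappa s,\qquad\dot s=\kappa c,\\
\kappa+(d-1)s\cot\vartheta+f'c=\lambda k .
\end{gathered}
\end{equation}
The constant $\lambda$ is the same on all components. It is the rate of change of perimeter with respect to volume.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Thm.~1.1]{CPS}, symmetrization does not increase the unweighted perimeter over any Borel set of radii. Integrating against the density gives the inequality, and equality forces equality over every set of radii. By \cite[Thm.~1.2]{CPS}, a set of finite volume with the same unweighted perimeter as its symmetrization is a rotation of it, provided the radii with cap angle in $(0,\pi)$ form an interval on which that angle is locally $W^{1,1}$. We apply this to the intersections of $E$ with large balls.

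For (2), the boundary of a local minimizer is a $C^1$ hypersurface away from a closed set of dimension at most $n-8$, and its generalized mean curvature is constant \cite{Morgan,Maggi}. A singular point off the axis would have an orbit of dimension $n-2$, so there is none. The first variation gives \eqref{eq:ode} weakly, and hence classically. Finally $s\geq0$ because the slices are caps about $e_1$.
\end{proof}

In particular $z$ is monotone along each component of the curve, and no component is a closed loop. At each end of a component, either $z\to\pm\infty$, or $z$ has a finite limit and $\sin\vartheta\to0$.

\begin{lem}\label{lem:flux}
Along a solution of \eqref{eq:ode} put
\[
a=\kappa-s\cot\vartheta=\lambda k-f'c-d\,s\cot\vartheta,\qquad F=e^{(d-1)f/d}\,a\sin^d\vartheta .
\]
Then $F$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{eq:flux}
\dot F=\frac sd\,e^{(d-1)f/d}\sin^d\vartheta\,\Big[\lambda\,(f'k-d\,k')+c\,(d^2+d\,f''-f'^2)\Big].
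\end{equation}
\end{lem}

\begin{proof}
Differentiating the second expression for $a$ gives
\[
\dot a=-d\,a\,c\cot\vartheta+s\big[-\lambda k'+(f''+d)c+f'\kappa\big].
\]
The two expressions for $a$ show that
\begin{equation}\label{eq:kappa}
d\,\kappa=(d-1)a+\lambda k-f'c .
\end{equation}
After we substitute this, the terms containing $a$ are
$-\big(d\,c\cot\vartheta-\frac{d-1}{d}f's\big)a$.
The factor in parentheses is the logarithmic derivative of $e^{(d-1)f/d}\sin^d\vartheta$, and \eqref{eq:flux} follows.
\end{proof}

Now suppose that $\int_\R e^f=2L$ is finite, and introduce
\[
h=\int_z^\infty e^f\in(0,2L),\qquad J(h)=e^{f(z)} .
\]
Primes on $J$ denote derivatives in $h$, so that $J'=-f'$ and $JJ''=f''$. In the product $(0,2L)\times S^d$,
\begin{equation}\label{eq:hform}
\Vol(E)=\int_Ek\dd h\dd\theta,\qquad
P(E)=\int_{\partial^*E}\sqrt{J^2\nu_h^2+|\nu_\theta|^2}\dd\mathcal H^d .
\end{equation}
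The function $J$ now weights only the vertical part of the perimeter. Replacing it by a minorant therefore does not increase the perimeter of any set, and it changes no volume.

For a set $E$, let $u(\theta)$ be the length of $E_\theta\subset(0,2L)$, and let $E^\flat=\{h<u(\theta)\}$. We call sets of this form \emph{subgraphs}.

\begin{lem}\label{lem:rays}
Suppose that $J$ is concave, $J(0)=0$ and $J(2L-h)=J(h)$, and that $k$ is nonincreasing in $h$. Then $\Vol(E^\flat)\geq\Vol(E)$ and $P(E^\flat)\leq P(E)$.
\end{lem}

\begin{proof}
The first inequality is clear. For the second assume $P(E)<\infty$. We claim that for almost every $\theta$
\begin{equation}\label{eq:line}
\sum_{h\in\partial E_\theta}J(h)\geq J(u(\theta)).
\end{equation}
This is trivial if $L\in\partial E_\theta$. Otherwise, passing to the complement if necessary, we may assume $L\notin E_\theta$. Let $h^-<L<h^+$ be the nearest points of $\partial E_\theta\cup\{0,2L\}$. Then $u\leq h^-+(2L-h^+)$. The function $t\mapsto J(\min(t,L))$ is concave and nondecreasing and vanishes at $0$, so it is subadditive. Hence $J(u)\leq J(h^-)+J(h^+)$, which proves the claim.

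Let $m_1$ and $m_2$ be the projections to $S^d$ of the measures $J|\nu_h|\mathcal H^d$ and $|\nu_\theta|\mathcal H^d$ on $\partial^*E$. The first is the vertical surface area, so $m_1\geq J(u)\dd\theta$ by \eqref{eq:line}. The divergence theorem for vector fields on $S^d$ gives $m_2\geq|Du|$. Since $P(E)$ is at least the total variation of the vector measure $(m_1,m_2)$,
\[
P(E)\geq\int_{S^d}\sqrt{J(u)^2+|\nabla u|^2}\dd\theta+|D^su|(S^d)=P(E^\flat).\qedhere
\]
\end{proof}

The next theorem supplies our comparison spaces.

\begin{thm}\label{thm:model}
Let $d\geq2$, and let $J$ and $k$ be as in Lemma \ref{lem:rays}, with $J'$ and $k$ bounded. Suppose that, except at finitely many points,
\begin{equation}\label{eq:round}
d^2+d\,JJ''-J'^2\geq0
\end{equation}
and $k^d/J$ has negative derivative in $h$. Let $0<h_0\leq L$. If $E$ and its complement both have volume at least $\Vol\{h<h_0\}$, then
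\[
P(E)\geq|S^d|\,J(h_0).
\]
\end{thm}

\begin{proof}
Choose $z=0$ at $h=L$, so that $f$ is even. The hypotheses say that
\begin{equation}\label{eq:signs}
d^2+d\,f''-f'^2\geq0,\qquad f'k-d\,k'<0 .
\end{equation}
By the first inequality, $U=e^{-f/d}$ satisfies $U''\leq U$. Since $U'(0)=0$, we get $U\leq U(0)\cosh z$, that is, $e^f\geq J(L)\sech^dz$. The metric $\sech^2z\,(\mathrm dz^2+\mathrm d\theta^2)$ is that of the unit sphere $S^n$ without its poles. Let $\sigma$ be its normalized volume. The isoperimetric inequality on $S^n$ gives
\begin{equation}\label{eq:barrier}
P(G)\geq|S^d|\,J(L)\qquad\text{whenever }\sigma(G)=\tfrac12 .
\end{equation}

Let $\mathcal C$ be the class of subgraphs $G$ with $\Vol(G)\geq\Vol\{h<h_0\}$ and $\sigma(G)\leq1/2$. The reflection $h\mapsto2L-h$ preserves $\sigma$ and takes the complement of $E^\flat$ to $(E^c)^\flat$. So one of $E^\flat$ and $(E^c)^\flat$ lies in $\mathcal C$. By Lemma \ref{lem:rays}, it suffices to prove the inequality for members of $\mathcal C$.

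Fix $\varepsilon>0$. The total volume is finite and $\mathcal C$ is closed in $L^1$, so $P-\varepsilon\Vol$ has a minimizer $G$ in $\mathcal C$. Spherical symmetrization preserves $\mathcal C$, so we may take $G=G^*$. We will show that $P(G)\geq|S^d|J(h_0)$. Every member of $\mathcal C$ then has perimeter at least $|S^d|J(h_0)-\varepsilon\Vol(\R\times S^d)$, and we can let $\varepsilon\to0$.

If $\sigma(G)=1/2$, we use \eqref{eq:barrier}. Suppose that $\sigma(G)<1/2$. Let $G'$ be any set close to $G$ in $L^1$ with $\Vol(G')\geq\Vol(G)$. Then $(G')^\flat$ is also close to $G$, so it lies in $\mathcal C$. By Lemma \ref{lem:rays},
\[
P(G')-\varepsilon\Vol(G')\geq P(G)-\varepsilon\Vol(G).
\]
Hence Proposition \ref{prop:known}(2) applies to $G$, with $\lambda\geq\varepsilon$. Also $c\leq0$, since $G$ is a subgraph and $h$ decreases with $z$. By \eqref{eq:signs}, the bracket in \eqref{eq:flux} is negative except at finitely many values of $z$. So $F$ is nonincreasing along each component of the generating curve.

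On the other hand $|F|\leq Ce^{(d-1)f/d}\sin^{d-1}\vartheta$. Since $d\geq2$, and $f\to-\infty$ as $z\to\pm\infty$, this tends to zero at both ends of each component. Therefore $F\equiv0$, and so $s\equiv0$. Every component is thus a fiber. As $G$ is a subgraph, $G=\{h<h_1\}$ with $h_0\leq h_1<L$. Hence $P(G)=|S^d|J(h_1)\geq|S^d|J(h_0)$.
\end{proof}

\section{$\R^n$ with Cauchy density}\label{sec:cauchy}

Put $r=|x|=e^z$, $\xi=r^2/(1+r^2)$ and $m=d-\beta$. The Cauchy density corresponds to
\[
e^f=r^d(1+r^2)^{-\beta},\qquad k=r .
\]
We have
\begin{equation}\label{eq:f}
\begin{gathered}
f'=d-2\beta\xi=m-\beta\tanh z,\qquad -f''=\beta-\frac{(m-f')^2}{\beta}>0,\\
d^2+d\,f''-f'^2=4\beta m\xi^2 .
\end{gathered}
\end{equation}
So $J$ is concave, and \eqref{eq:round} holds exactly when $m\geq0$. The sign of $m$ divides the proof of Theorem \ref{thm:main} into two parts.

\subsection{The range $\beta\leq n-1$}

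Here $d\geq2$, because $\beta>n/2$. The function $J$ is not symmetric in general, so we need a symmetric minorant. To construct it we use an elementary test for skewness.

\begin{lem}\label{lem:skew}
Let $g$ be smooth on an open interval, with $g''<0$, $g\to-\infty$ at both ends, and $e^g$ integrable. Let $t_*$ be its maximum point. Suppose that $|g''(t_-)|\geq|g''(t_+)|$ whenever $t_-<t_*<t_+$ and $g'(t_-)=-g'(t_+)$. Then whenever $t_-\leq t_*\leq t_+$ and $g(t_-)=g(t_+)$,
\[
\int_{t>t_+}e^g\geq\int_{t<t_-}e^g .
\]
In particular the median of $e^g$ is at least $t_*$.
\end{lem}

\begin{proof}
On each side of $t_*$ write $|g''|=\phi_\pm(|g'|)$. Let $p_\pm(\ell)$ be the value of $|g'|$ at the point where $g=g(t_*)-\ell$. Then $\ell=\int_0^{p_\pm(\ell)}p\dd p/\phi_\pm(p)$. Since $\phi_-\geq\phi_+$, we get $p_-\geq p_+$. The two tail integrals are $\int_\ell^\infty e^{g(t_*)-\ell'}\dd\ell'/p_\pm(\ell')$.
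\end{proof}

\begin{lem}\label{lem:minorant}
Let $n/2<\beta\leq d$. Suppose that $\mu\{r>r_0\}\leq1/2$, and let $h_0$ be the value of $h$ at $r_0$. Then $h_0<L$, and there is a concave $C^1$ piecewise smooth function $\tilde J\leq J$ on $[0,2L]$ such that:
\begin{enumerate}
\item $\tilde J=J$ on $[0,h_0]$, and $\tilde J'(h_0)>0$;
\item $\tilde J(2L-h)=\tilde J(h)$;
\item $\tilde J$ satisfies \eqref{eq:round}.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=d-1$ and $B=2\beta-d-1$, so that $A\geq B>0$. We apply Lemma \ref{lem:skew} three times.

First take $g=f$. The hypothesis holds by \eqref{eq:f}, since $m\geq0$. The conclusion, together with the concavity of $J$, shows that
\begin{equation}\label{eq:Jskew}
J'\geq0\quad\text{and}\quad J(h)\leq J(2L-h)\qquad\text{on }[0,L].
\end{equation}

Next take $g=f+z$, which has the same form with $m+1$ in place of $m$. Here $e^g$ is the volume density. So $r_0$ is at least the radius at which $f'=-1$, which means that
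\begin{equation}\label{eq:r0}
f'(\log r_0)\leq-1,\qquad r_0^2\geq(d+1)/B .
\end{equation}

Finally put $r=\tan\phi$, so that $e^f\dd z=\sin^A\phi\,\cos^B\phi\dd\phi$. Take $g=A\log\sin\phi+B\log\cos\phi$. With $X=A\cot\phi$ and $Y=B\tan\phi$,
\[
XY=AB,\qquad g'=X-Y,\qquad|g''|=A+B+X^2/A+Y^2/B .
\]
Passing to the point of opposite slope exchanges $X$ and $Y$. Since $A\geq B$, the value of $|g''|$ is at least as large on the right of the maximum as on the left. So the lemma applies with the direction reversed, and the median is at most the maximum point. In other words, the radius $r_L$ at which $h=L$ satisfies $r_L^2\leq A/B$.

Now define $\rho$ and $\hat f$ by
\[
\rho^2=\frac d\beta(1+r_0^2)-r_0^2,\qquad e^{\hat f}=C\,r^d(\rho^2+r^2)^{-d},
\]
where $C$ is chosen so that $\hat f=f$ at $r_0$. The derivative of $f-\hat f$ with respect to $r^2$ is
\[
\frac{m\,(r^2-r_0^2)}{(\rho^2+r^2)(1+r^2)} .
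\]
Hence $\hat f\leq f$, and the two functions are tangent at $r_0$. The maximum of $\hat f$ is at $r=\rho$, so $\rho<r_0$ by \eqref{eq:r0}. The expression for $\rho^2$ is nondecreasing in $r_0$, and it equals $A/B$ when $r_0^2=(d+1)/B$. Therefore $\rho\geq r_L$.

Let $\tilde J=J$ on $[0,h_0]$. Continue its graph by the arc
\[
h=h_0+\int_z^{\log r_0}e^{\hat f},\qquad\tilde J=e^{\hat f(z)},\qquad\log\rho\leq z\leq\log r_0 .
\]
This arc is concave, gives equality in \eqref{eq:round}, and ends with slope zero at some $h_1>h_0$. Since $\hat f\leq f$ and $\rho\geq r_L$, we have $h_1\leq L$. Take $\tilde J$ constant on $[h_1,L]$, and extend it by reflection. Properties (1)--(3) now follow from \eqref{eq:f} and \eqref{eq:r0}.

It remains to check that $\tilde J\leq J$. On $[h_0,h_1]$ both functions solve equations of the form $-yy''=\psi(y')$, with the same initial data at $h_0$. By \eqref{eq:f}, the function $\psi$ for $\tilde J$ is at least the one for $J$. When such a solution has slope $p$, its height is given by
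\[
\log\frac{y}{J(h_0)}=\int_p^{J'(h_0)}\frac{q\dd q}{\psi(q)} .
\]
So at each height the slope of $\tilde J$ is at most that of $J$, and $\tilde J\leq J$ on $[h_0,h_1]$. On the rest of the interval the inequality follows from \eqref{eq:Jskew}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\beta\leq n-1$]
Let $D=\{r>r_0\}$ with $\mu(D)=v$, and let $\tilde J$ be as in Lemma \ref{lem:minorant}. Put $\tilde k=\min(r,r_0)$, regarded as a function of $h$. Let $\tilde P$ and $\widetilde{\Vol}$ be defined by \eqref{eq:hform} with $\tilde J$ and $\tilde k$ in place of $J$ and $k$.

To apply Theorem \ref{thm:model}, we must check that $\tilde k^d/\tilde J$ has negative derivative. For $h<h_0$ this holds because $J'>0$. For $h>h_0$ we use
\[
2L-h=\int_0^rt^{d-1}(1+t^2)^{-\beta}\dd t>\frac Jd .
\]
Together with the concavity of $\tilde J$, this gives
\[
\frac{\mathrm d}{\mathrm dh}\log r^d=-\frac dJ<-\frac1{2L-h}\leq\frac{\tilde J'}{\tilde J},
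\]
as required.

Let $G\neq D$ be any set with $\Vol(G)\geq\Vol(D)$. We have $\tilde k=k$ outside $D$ and $\tilde k<k$ on $D$. Hence
\[
\widetilde{\Vol}(G)-\widetilde{\Vol}(D)\geq\Vol(G)-\Vol(D),
\]
and the inequality is strict unless $G\supset D$. In either case $\widetilde{\Vol}(G)>\widetilde{\Vol}(D)$.

Now suppose that $\mu(E)=v$ and that neither $E$ nor $E^c$ is $D$. The previous paragraph applies to both sets. So Theorem \ref{thm:model} applies with some $h_0'\in(h_0,L]$ in place of $h_0$, and
\[
P(E)\geq\tilde P(E)\geq|S^d|\,\tilde J(h_0')>|S^d|\,J(h_0)=P(D).\qedhere
\]
\end{proof}

\subsection{The range $\beta>n-1$}

In this subsection $m<0$. We use the second variation formula of \cite{RCBM}. If $E$ is isoperimetric, then
\begin{equation}\label{eq:stab}
Q(\phi)=\int_{\partial E}\Big(|\nabla\phi|^2-|\mathrm{II}|^2\phi^2+\nabla^2\log w(\nu,\nu)\,\phi^2\Big)w\geq0
\end{equation}
for every $\phi$ compactly supported in the regular part of $\partial E$ with $\int_{\partial E}\phi w=0$. We also need to control $\partial E$ at infinity.

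\begin{lem}\label{lem:decay}
If $E$ is isoperimetric with multiplier $\lambda$, then
\[
\int_{\partial^*E}(1+|\lambda|r)^2\,w<\infty .
\]
\end{lem}

\begin{proof}
There is nothing to prove if $\lambda=0$. Otherwise, passing to the complement, we may assume $\lambda>0$. Let $g(R)=\Vol(E^c\setminus B_R)$. For large $R$, add to $E$ the exterior of $B_R$. Then remove the volume $g(R)$ by a deformation near a fixed regular point, which changes the perimeter by $-\lambda g+O(g^2)$. By minimality, for almost every large $R$,
\[
P(E;\R^n\setminus B_R)+\tfrac\lambda2\,g(R)\leq-g'(R).
\]
So $g$ decays exponentially. Integrating from $R$ to $R+1$ gives $P(E;\R^n\setminus B_{R+1})\leq g(R)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:class}
Let $\beta>n-1$, and let $E$ be isoperimetric with $0<\mu(E)<1$. Then $\partial E$ is either a great sphere or a sphere about the origin of radius at least $1$.
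\end{prop}

\begin{proof}
By Proposition \ref{prop:known}(1) we may assume $E=E^*$. Along a component of the generating curve put
\[
\Psi=\lambda\,(r+r^{-1})-2mc .
\]
By \eqref{eq:f}, the bracket in \eqref{eq:flux} equals $-2\beta\xi^2\Psi$. Thus
\begin{equation}\label{eq:Fdot}
\dot F=-\frac{2\beta}d\,s\,\xi^2\,e^{(d-1)f/d}\sin^d\vartheta\;\Psi .
\end{equation}
On the other hand $\dot\Psi=s\,[2m\kappa-\lambda(r-r^{-1})]$. We substitute \eqref{eq:kappa} and use the identity $2mr-d(r-r^{-1})=f'\,(r+r^{-1})$. This gives
\[
\dot\Psi=\frac sd\big[2m(d-1)a+f'\Psi\big],
\qquad\text{that is,}\qquad
\big(e^{f/d}\Psi\big)^{\textstyle\cdot}=\frac{2m(d-1)}d\,s\,e^{f/d}a .
\]
Hence the product $W=F\,e^{f/d}\Psi$ satisfies
\begin{equation}\label{eq:W}
\dot W=\frac2d\,s\,e^f\sin^d\vartheta\,\Big[m(d-1)a^2-\beta\xi^2\Psi^2\Big]\leq0 .
\end{equation}

We next examine $W$ at the ends of the component. Let $y=r\sin\vartheta$ be the distance to the axis, and let $\nu_y=c\sin\vartheta+s\cos\vartheta$. Then
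\begin{equation}\label{eq:asin}
\begin{gathered}
a\sin\vartheta=(\lambda r+2\beta\xi c)\sin\vartheta-d\,\nu_y,\\
W=w\,\big(\lambda(1+r^2)-2mrc\big)\,y^{d-1}\,a\sin\vartheta .
\end{gathered}
\end{equation}
At an end where $r$ stays bounded we have $y\to0$; this includes an end at the origin. If $d\geq2$, then $F$ and $W$ tend to zero there. If $d=1$, then $\partial E$ is a smooth curve and $E$ is symmetric about the axis. So $\nu_y\to0$, and the same conclusion holds.

At an end where $r\to\infty$, we have $|W|\leq C(1+|\lambda|r)^2e^f\sin^{d-1}\vartheta$. By Lemma \ref{lem:decay} the right side is integrable along the end, which has infinite length. So $W$ tends to zero along a sequence.

Since $W$ is monotone, it vanishes identically. Then \eqref{eq:W} gives $s\Psi\equiv0$. Solutions of \eqref{eq:ode} are analytic, so $s\equiv0$ or $\Psi\equiv0$.

If $s\equiv0$, the component generates a sphere about the origin. Suppose instead that $\Psi\equiv0$. By \eqref{eq:Fdot}, $F$ is constant. At least one end is bounded, so $F\equiv0$ and $a\equiv0$. Substituting $\lambda r=2m\xi c$ in \eqref{eq:asin}, we obtain
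\[
c\sinh z\sin\vartheta=s\cosh z\cos\vartheta .
\]
This says that the Wronskian of the analytic functions $\sinh z$ and $\cos\vartheta$ vanishes. So they are linearly dependent, which is the equation of a great sphere.

Thus $\partial E$ is a union of spheres about the origin and great spheres with axis $e_1$. They are disjoint off the axis. They also cannot touch on the axis, because $E$ and $E^c$ both have positive density at every boundary point of a minimizer. If the hyperplane $\{x_1=0\}$ occurs, then it is the only component, since it meets all the other candidates.

Otherwise the components are nested spheres, each enclosing the origin. On a sphere of radius $r$ about the origin,
\[
Q(x_1)=\frac{2\beta(r^2-1)}{(1+r^2)^2}\int x_1^2\,w ,
\]
so $r\geq1$ by \eqref{eq:stab}. On such a sphere $\lambda r=f'c$, and $f'<0$ by \eqref{eq:f}. On a component with $\Psi\equiv0$ we have $\lambda(r+r^{-1})=2mc$. In both cases $\lambda c<0$. But $c$ has opposite signs on adjacent components, while $\lambda$ is the same on all of them. So there is only one component.
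\end{proof}

To compare the remaining candidates we use the stereographic projection $Y=(2x,1-r^2)/(1+r^2)\in S^n$. On $S^n$ the volume density is $2^{-\beta}(1+Y_{n+1})^{\beta-n}$, and the surface density is $2^{-\beta}(1+Y_{n+1})^{\beta-d}$. The set $E_\chi$ becomes the hemisphere $\{Y_{n+1}\cos\chi+Y_1\sin\chi<0\}$.

On the boundary of this hemisphere, $\omega=Y_{n+1}\sin\chi-Y_1\cos\chi$ is a coordinate function of a unit $d$-sphere, and $Y_{n+1}=\omega\sin\chi$. As $\chi$ increases, the boundary moves outward with speed $\omega$. Therefore
\begin{equation}\label{eq:great}
\begin{aligned}
P(E_\chi)&=2^{-\beta}\int_{S^d}(1+\omega\sin\chi)^{\beta-d},\\
\frac{\mathrm d}{\mathrm d\chi}\Vol(E_\chi)&=2^{-\beta}\int_{S^d}(1+\omega\sin\chi)^{\beta-n}\,\omega .
\end{aligned}
\end{equation}
For $0<\chi<\pi/2$ the last integral has the sign of $\beta-n$, as we see by pairing $\omega$ with $-\omega$. Note also that $\mu(E_{\pi/2})=1/2$.

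\begin{lem}\label{lem:half}
If $n-1<\beta<n$, then $E_{\pi/2}$ is not isoperimetric.
\end{lem}

\begin{proof}
If $n=2$, the circle about the origin which bisects the volume has $(1+r^2)^{1-\beta}=1/2$. Its perimeter is
\[
\frac{\pi r}{1+r^2}\leq\frac\pi2=\int_\R\frac{\mathrm dt}{(1+t^2)^2}<P(E_{\pi/2}).
\]

If $n\geq3$, then $\beta>1+d/2$. So for $j\leq1$ the integrals
\[
M_j=\int_{\R^d}(1+r^2)^{j-\beta}=\pi^{d/2}\,\frac{\Gamma(\beta-j-d/2)}{\Gamma(\beta-j)}
\]
are finite. Put $\gamma=M_1/M_0=(\beta-1)/(\beta-1-d/2)$. Since $\beta<n$, we have $\gamma>2$. On the hyperplane, $\nabla^2\log w(\nu,\nu)=-2\beta/(1+r^2)$, and the function $\phi=1+r^2-\gamma$ has mean zero. We find
\[
Q(\phi)=4(M_1-M_0)-2\beta\,(M_1-2\gamma M_0+\gamma^2M_{-1})=-2(\gamma-1)(\gamma-2)M_0<0 .
\]
The functions $|\phi|w$, $|\nabla\phi|^2w$ and $\phi^2w/(1+r^2)$ are integrable. So we can cut $\phi$ off at a large radius, and restore its mean with a small multiple of a fixed bump function, while keeping $Q<0$. This violates \eqref{eq:stab}.
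\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\beta>n-1$]
Minimizers exist, and they are among the candidates of Proposition \ref{prop:class}.

Suppose $\beta>n$. By \eqref{eq:great}, $\mu(E_\chi)$ increases strictly from $\mu(E_0)$ to $1/2$. The sets $\{r>r_0\}$ with $r_0\geq1$ take each measure in $(0,\mu(E_0)]$ once. Apart from the half-space, the complements of all these sets have measure greater than $1/2$. So, up to rotation, there is exactly one candidate for each $v\leq1/2$.

Suppose $\beta=n$. By \eqref{eq:great}, all the $E_\chi$ have measure $1/2$ and the same perimeter. For $v<1/2$ the only candidate is the complement of a ball about the origin.

Finally suppose $n-1<\beta<n$. Then $\mu(E_\chi)>1/2$ for $\chi<\pi/2$. So the sphere about the origin which bisects the volume has radius $r_1>1$. By Lemma \ref{lem:half} it is the only minimizer for $v=1/2$. Since $0<\beta-d<1$, concavity in \eqref{eq:great} gives
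\[
P(E_\chi)\geq P(E_{\pi/2})>P(B_{r_1})\qquad\text{for all }\chi .
\]
Also, $P(B_r)$ is strictly decreasing for $r\geq1$. For $v\leq1/2$, the set $\{r>r_0\}$ of measure $v$ has $r_0\geq r_1$. Its perimeter is therefore less than that of every great sphere, and of every ball $B_r$ with $1\leq r<r_1$. No other candidates remain.
\end{proof}

\subsection{The isoperimetric profile}

Let $I(v)$ be the least value of $P(E)/\Vol(\R^n)$ among sets with $\mu(E)=v$. Theorem \ref{thm:main} and \eqref{eq:great} determine $I$ completely. In particular they give the best constant in the inequality of Bobkov \cite{Bobkov}. The concavity used in the proof below is in line with Milman's theory of negative dimension \cite{Milman}; what is new is the value of $I(1/2)$.

\begin{cor}\label{cor:Bobkov}
Let $N=2\beta-n$. Then
\[
I(v)\geq I(\tfrac12)\,(2v)^{1+1/N}\qquad\text{for }0<v\leq\tfrac12 .
\]
If $\beta\geq n$, then
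\[
I(\tfrac12)=\frac{\Gamma(\frac{N+1}2)}{\sqrt\pi\,\Gamma(\frac N2)} .
\]
If $\beta<n$, then $I(\frac12)$ is smaller than this number, and it is the normalized area of the sphere about the origin which bisects the volume.
\end{cor}

\begin{proof}
The quotient of Gamma functions is the normalized area of a hyperplane through the origin. So the statements about $I(\frac12)$ follow from Theorem \ref{thm:main}. For the inequality it is enough to show that $I^{N/(N+1)}$ is concave on $(0,\frac12]$.

Along the spheres about the origin, the $v$-derivative of $I^{N/(N+1)}$ is a positive constant times the $r$-derivative of
\[
e^{-f/(N+1)}=\frac{\big(\sqrt{1+r^2}\,\big)^{1+q}}{r^q},\qquad q=\frac d{N+1}.
\]
This is a convex function of $r$, because $X^{1+q}/r^q$ is convex in $(X,r)$ and increasing in $X$. Since $v$ decreases with $r$, concavity holds on this branch.

If $\beta>n$, then along the great spheres \eqref{eq:great} gives $I'(v)=(\beta-d)\cos\chi$. This decreases with $v$, and at $\chi=0$ it agrees with the slope of the first branch.
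\end{proof}

\begin{example}\label{exa}
We close with three special cases.
\begin{enumerate}
\item The standard Cauchy distribution has $\beta=(n+1)/2$. In every dimension $n\geq2$, its isoperimetric sets of measure less than $1/2$ are exactly the complements of balls about the origin.
\item For the Student distribution with $N$ degrees of freedom in $\R^n$, a half-space is an optimal set of measure $1/2$ if and only if $N\geq n$. It is never optimal for any other measure.
\item In the plane with $\beta=3$, we have $\mu\{r>r_0\}=(1+r_0^2)^{-2}$ and $\mu(E_\chi)=\frac12-\frac14\cos\chi$. The profile is
\[
I(v)=\begin{cases}
4\,v^{5/4}\sqrt{1-\sqrt v}, & 0<v\leq\frac14,\\[2pt]
\frac34-4\left(\frac12-v\right)^2, & \frac14\leq v\leq\frac12 .
\end{cases}
\]
\end{enumerate}
\end{example}

\begin{thebibliography}{99}

\bibitem{ABCMP} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo and M. R. Posteraro, Some isoperimetric inequalities on $\R^N$ with respect to weights $|x|^\alpha$, \emph{J. Math. Anal. Appl.} 451 (2017), 280--318.

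\bibitem{Bobkov} S. G. Bobkov, Large deviations and isoperimetry over convex probability measures with heavy tails, \emph{Electron. J. Probab.} 12 (2007), 1072--1100.

\bibitem{BL} S. G. Bobkov and M. Ledoux, Weighted Poincar\'e-type inequalities for Cauchy and other convex measures, \emph{Ann. Probab.} 37 (2009), 403--427.

\bibitem{Borell} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{BBCLT} W. Boyer, B. Brown, G. R. Chambers, A. Loving and S. Tammen, Isoperimetric regions in $\R^n$ with density $r^p$, \emph{Anal. Geom. Metr. Spaces} 4 (2016), 236--265.

\bibitem{BM} H. Bray and F. Morgan, An isoperimetric comparison theorem for Schwarzschild space and other manifolds, \emph{Proc. Amer. Math. Soc.} 130 (2002), 1467--1472.

\bibitem{CPS} F. Cagnetti, M. Perugini and D. St\"oger, Rigidity for perimeter inequality under spherical symmetrisation, \emph{Calc. Var. Partial Differential Equations} 59 (2020), no.~139.

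\bibitem{CGGR} P. Cattiaux, N. Gozlan, A. Guillin and C. Roberto, Functional inequalities for heavy tailed distributions and application to isoperimetry, \emph{Electron. J. Probab.} 15 (2010), 346--385.

\bibitem{Chambers} G. R. Chambers, Proof of the Log-Convex Density Conjecture, \emph{J. Eur. Math. Soc.} 21 (2019), 2301--2332.

\bibitem{DHHT} A. D\'iaz, N. Harman, S. Howe and D. Thompson, Isoperimetric problems in sectors with density, \emph{Adv. Geom.} 12 (2012), 589--619.

\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality, arXiv:2611.38792.

\bibitem{FPR} F. Feo, M. R. Posteraro and C. Roberto, Quantitative isoperimetric inequalities for log-convex probability measures on the line, \emph{J. Math. Anal. Appl.} 420 (2014), 879--907.

\bibitem{GLW} P. Guan, J. Li and M.-T. Wang, A volume preserving flow and the isoperimetric problem in warped product spaces, \emph{Trans. Amer. Math. Soc.} 372 (2019), 2777--2798.

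\bibitem{Howe} S. Howe, The Log-Convex Density Conjecture and vertical surface area in warped products, \emph{Adv. Geom.} 15 (2015), 455--468; arXiv:1107.4402.

\bibitem{JS} F. Johne and L. Silini, Alexandrov theorem for constant weighted mean curvature surfaces, arXiv:2608.05119.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Milman} E. Milman, Beyond traditional curvature-dimension I: new model spaces for isoperimetric and concentration inequalities in negative dimension, \emph{Trans. Amer. Math. Soc.} 369 (2017), 3605--3637.

\bibitem{Montiel} S. Montiel, Unicity of constant mean curvature hypersurfaces in some Riemannian manifolds, \emph{Indiana Univ. Math. J.} 48 (1999), 711--748.

\bibitem{Morgan} F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 355 (2003), 5041--5052.

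\bibitem{MHH} F. Morgan, S. Howe and N. Harman, Steiner and Schwarz symmetrization in warped products and fiber bundles with density, \emph{Rev. Mat. Iberoam.} 27 (2011), 909--918.

\bibitem{RCBM} C. Rosales, A. Ca\~nete, V. Bayle and F. Morgan, On the isoperimetric problem in Euclidean space with density, \emph{Calc. Var. Partial Differential Equations} 31 (2008), 27--46.

\bibitem{ST} V. N. Sudakov and B. S. Tsirel'son, Extremal properties of half-spaces for spherically invariant measures, \emph{J. Soviet Math.} 9 (1978), 9--18.

\bibitem{WX} G. Wang and C. Xia, Uniqueness of stable capillary hypersurfaces in a ball, \emph{Math. Ann.} 374 (2019), 1845--1882.

\end{thebibliography}

\end{document}
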